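\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{Tight bounds for ordered Ramsey numbers of powers of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $R^r_<(P_n^t)$ for the least $N$ such that every $r$-colouring of the edges of the ordered complete graph on $N$ vertices contains a monochromatic $t$-th power of a monotone $n$-vertex path. Gir\~ao, Janzer and Janzer proved that $R^2_<(P_n^t)\leq n^{4+o(1)}$ for fixed $t$, and Chen, Chen and Ma recently showed that $R^r_<(P_n^t)=n^{r+o(1)}$. We determine the order of magnitude by proving that $R^r_<(P_n^t)\leq 2^{Ct}n^r$, where $C$ depends only on $r$. This is best possible apart from the value of $C$. We obtain a bound of the same quality when the paths have different lengths and powers in different colours, which includes the case of a path power versus a clique. The proof uses Brouwer's fixed point theorem.
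\end{abstract}

\section{Introduction}

An ordered graph is a graph with a linear order on its vertices, and a copy of one ordered graph in another is required to respect the orders. For ordered graphs $G_1,\dots,G_r$, the ordered Ramsey number $R_<(G_1,\dots,G_r)$ is the least $N$ such that every colouring of the edges of the complete graph on $[N]$ with colours $1,\dots,r$ contains, for some $c$, a copy of $G_c$ in colour $c$. When all the $G_c$ are equal to $G$, we write $R^r_<(G)$. For cliques the order plays no role, and we recover the usual Ramsey number $R(K_{s_1},\dots,K_{s_r})$.

The general theory of these numbers was developed by Conlon, Fox, Lee and Sudakov~\cite{CFLS} and by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK}. Its basic example goes back to Erd\H{o}s and Szekeres~\cite{ES}: the monotone path $P_n$ satisfies $R^r_<(P_n)=(n-1)^r+1$. In Seidenberg's proof~\cite{Seidenberg} of the upper bound, each vertex is labelled by the lengths of the longest monotone paths of each colour that end there, and no two vertices receive the same label.

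We are concerned with the extension of this result to powers of paths. Let $P_n^t$ be the ordered graph on $[n]$ whose edges are the pairs at distance at most $t$. Its spanning subgraphs are exactly the $n$-vertex ordered graphs of bandwidth at most $t$. The first polynomial bound, $R_<(P_n^t,P_n^t)=O_t(n^{129t})$, appeared in~\cite{BCKK}. It was improved for $t=2$ by Mubayi~\cite{Mubayi}, and to $O_t(n^{4t-2})$ by Gishboliner, Jin and Sudakov~\cite{GJS}. Gir\~ao, Janzer and Janzer~\cite{GJJ} made the exponent independent of $t$, proving the bound $n^{4+o(1)}$ for two colours and $O_{r,t}(n^{O(r\log r)})$ for $r$ colours. They asked whether the answer for two colours is $n^{2+o(1)}$, and conjectured that the exponent for $r$ colours is $O(r)$. Both questions were settled by Chen, Chen and Ma~\cite{CCM}, who showed that, for all $n>t$,
\begin{equation}\label{eq:CCM}
c_r\,r^{t/4}\,n^r\leq R^r_<(P_n^t)\leq 2^{C_r\left(t+t^{1/3}(\log n)^{2/3}\right)}\,n^r,
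\end{equation}
where $c_r,C_r>0$ depend only on $r$. (As reported in~\cite{CCM}, the two-colour bound $n^{2+o(1)}$ also appears in a preprint of Le.) This leaves open whether taking a fixed power changes the Ramsey number of the path by more than a constant factor. We show that it does not.

\begin{theorem}\label{thm:two}
For all positive integers $n>t$, we have
$$R_<(P_n^t,P_n^t)\leq 2^{440t}n^2.$$
\end{theorem}

The same holds for any number of colours.

\begin{theorem}\label{thm:many}
For every $r\geq 2$ there is some $C=C(r)$ such that, for all positive integers $n>t$,
$$R^r_<(P_n^t)\leq 2^{Ct}n^r.$$
\end{theorem}

\noindent Thus $R^r_<(P_n^t)=\Theta_{r,t}(n^r)$, and the lower bound in~\eqref{eq:CCM} shows that the exponential dependence on $t$ is necessary.

Our argument also allows the length and the power to depend on the colour. In this generality the answer is the Erd\H{o}s--Szekeres product multiplied by a factor which is polynomial in a classical Ramsey number.

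\begin{theorem}\label{thm:general}
For every $r\geq 2$ there is some $C=C(r)$ with the following property. Let $n_c>t_c\geq 1$ be integers for $c\in[r]$, and let $R=R(K_{t_1+1},\dots,K_{t_r+1})$. Then
$$\frac{R}{2^{r+1}}\prod_{c=1}^r\frac{n_c}{t_c}\leq R_<(P_{n_1}^{t_1},\dots,P_{n_r}^{t_r})\leq R^C\prod_{c=1}^r\frac{n_c}{t_c}.$$
\end{theorem}

Since $K_s=P_s^{s-1}$, this covers the problem of a path power versus a clique. There, a bound linear in $n$ was conjectured by Mubayi and Suk~\cite{MS} and proved in~\cite{GJS}, and it was sharpened in~\cite{GJJ} to $R_<(P_n^t,K_s)\leq R(K_t,K_s)^{O(1)}n$ for $s,t\geq 2$. As $R(K_{t+1},K_s)\leq sR(K_t,K_s)\leq R(K_t,K_s)^2$, that result is a special case of Theorem~\ref{thm:general}.

The bounds for $R^r_<(P_n^t)$ in~\cite{GJJ,CCM} are proved by recursively joining shorter paths, at some cost on each level of the recursion. Our proof has no recursion on the length. It is closer to Seidenberg's argument: we label the vertices by points of an $r$-dimensional grid, and reach a contradiction by examining a large set of vertices with the same label. The labels are chosen all at once, by means of a fixed point theorem.

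\medskip

Section~\ref{sec:upper} contains the main argument and the proofs of Theorems~\ref{thm:two} and~\ref{thm:many}. Theorem~\ref{thm:general} is deduced in Section~\ref{sec:cliques}, and Section~\ref{sec:remarks} discusses two questions that remain open. We do not try to optimise constants.

\paragraph{Notation.} Suppose that the edges of the complete graph on an ordered set $V$ are coloured. For a vertex $x$, we let $N_c(x)$ be the set of vertices $v>x$ for which $xv$ has colour $c$. Note that only \emph{later} vertices are included. For $X\subseteq V$ we put $N_c(X)=\bigcap_{x\in X}N_c(x)$, with $N_c(\emptyset)=V$.

\section{Path powers versus path powers}\label{sec:upper}

Throughout this section we fix $r\geq 2$ and positive integers $t_1,\dots,t_r$, and write
$$\tau=t_1+\dots+t_r,\qquad \gamma_c=\frac{t_c}{\tau},\qquad M=\prod_{c=1}^r\gamma_c^{-t_c}.$$
By Bernoulli's inequality, $\gamma_c^{-t_c}\geq 1+\tau-t_c\geq 2$ for every $c$. Hence
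\begin{equation}\label{eq:M}
M\geq 2^r\geq 2r\geq 4\qquad\text{and}\qquad M\geq(1+\tau-t_1)(1+t_1)\geq\tau.
\end{equation}
All our upper bounds come from the following statement.

\begin{theorem}\label{thm:explicit}
If $n_c>t_c$ for all $c\in[r]$, then
$$R_<(P_{n_1}^{t_1},\dots,P_{n_r}^{t_r})\leq 2M^{(3r+18)3^r}\prod_{c=1}^r\frac{3n_c}{t_c}.$$
\end{theorem}

We begin by stating two lemmas and deriving the theorem from them. The lemmas are proved in Sections~\ref{sec:dense} and~\ref{sec:fixed}.

Consider an $r$-edge-coloured complete graph on an ordered set $V$. A \emph{$c$-block} is a clique of colour $c$ with $t_c$ vertices. As in~\cite{GJJ}, we look for a long sequence of $c$-blocks, each completely joined to the next in colour $c$. It is then useful to have blocks with many common neighbours. The next definition describes sets which fail to provide such a block even though their vertices have large degrees.

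\begin{definition}
A set $A\subseteq V$ is \emph{$c$-poor} if there is a non-empty set $B\subseteq V$, called a \emph{witness}, such that
\begin{itemize}
\item $|N_c(a)\cap B|\geq\gamma_c|B|$ for every $a\in A$, and
\item $|N_c(X)\cap B|\leq M^{-8}|B|$ for every $c$-block $X\subseteq A$.
\end{itemize}
\end{definition}

The empty set is $c$-poor, and so is every subset of a $c$-poor set. Our first lemma says that a large set which is poor in some colours contains a dense pair in another colour.

\begin{lemma}\label{lem:dense}
Let $J\subseteq[r]$, and let $U\subseteq V$ be a set of size at least $M^5$ which is $c$-poor for every $c\in J$. Then there are a colour $c\in[r]\setminus J$ and sets $W,B\subseteq U$, both of size at least $|U|/M^6$, such that $|N_c(w)\cap B|\geq\gamma_c|B|$ for every $w\in W$.
\end{lemma}

The second lemma takes the place of the Erd\H{o}s--Szekeres labelling. It holds for arbitrary set systems. In the application, $\cA_c$ is the family of $c$-poor sets, and $\cF_c(a)$ records the sets into which a sequence of $a$ blocks of colour $c$ can be continued.

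\begin{lemma}\label{lem:fixed}
Let $V$ be a non-empty finite set, let $0<\delta\leq 1$, and let $m_1,\dots,m_r$ be positive integers. For each $c\in[r]$, let $\cA_c$ and $\cF_c(0),\dots,\cF_c(m_c)$ be non-empty families of subsets of $V$, with
$$\cF_c(0)=\{V\}\qquad\text{and}\qquad\cF_c(m_c)=\{\emptyset\}.$$
Let $\Gamma=\prod_{c=1}^r\{0,\dots,m_c\}$. Then there are a point $p\in\Gamma$, a set $U\subseteq V$ with $|U|\geq|V|/(2|\Gamma|)$, and functions $h_1,\dots,h_r\colon U\to[\delta,1]$ such that the following hold for every $c\in[r]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:coverF} There is a random set $S_c$, taking values in the union of the families $\cF_c(a)$ with $a\geq p_c-1$, such that $\PP(v\in S_c)\geq 8^{-r}h_c(v)$ for all $v\in U$.
\item\label{it:smallF} Every $S\in\cF_c(p_c)$ satisfies $\sum_{v\in S\cap U}h_c(v)^{-1}\leq 8^r|U|$.
\item\label{it:coverA} There is a random set $A_c$, taking values in $\cA_c$, such that $\PP(v\in A_c)\geq 8^{-r}h_c(v)^2$ for all $v\in U$ with $h_c(v)>\delta$.
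\item\label{it:smallA} Every $A\in\cA_c$ satisfies $\sum_{v\in A\cap U}h_c(v)^{-2}\leq 8^r|U|$.
\end{enumerate}
\end{lemma}

To see how the lemma will be used, imagine that each $h_c$ is constant. If $h_c$ is large, then~\ref{it:coverA} lets us pass to a large $c$-poor subset of $U$. Once we have done so for all such colours, Lemma~\ref{lem:dense} finds a dense pair in a colour $c$ for which $h_c$ is small. Now $S_c$ occupies roughly an $h_c$ fraction of $U$ or more, whereas $c$-poor sets occupy at most about an $h_c^2$ fraction. So $S_c$ contains a block with many common neighbours, and this contradicts~\ref{it:smallF}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $m_c=\lceil(n_c-1)/t_c\rceil$, so that $m_c+1\leq 3n_c/t_c$, and let
$$\epsilon=M^{-3r-18},\qquad\delta=\epsilon^{3^r},\qquad N=2\delta^{-1}\prod_{c=1}^r(m_c+1).$$
Suppose, for a contradiction, that the edges of the complete graph on $V=[N]$ are coloured so that, for every $c\in[r]$, there is no $P_{n_c}^{t_c}$ of colour $c$.

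A \emph{$c$-chain of length $a$} is a sequence of $c$-blocks $X_1,\dots,X_a$ with $X_{i+1}\subseteq N_c(X_i)$ for all $i<a$. Let $\cF_c(0)=\{V\}$. For $1\leq a\leq m_c$, let $\cF_c(a)$ consist of the empty set and all sets $N_c(X_a)$, where $X_1,\dots,X_a$ is a $c$-chain. A $c$-chain of length $m_c$ together with a vertex of $N_c(X_{m_c})$ would contain, in colour $c$, the $t_c$-th power of a monotone path on $m_ct_c+1\geq n_c$ vertices. Therefore $\cF_c(m_c)=\{\emptyset\}$. Let $\cA_c$ be the family of $c$-poor sets, and take $p$, $U$ and $h_1,\dots,h_r$ as in Lemma~\ref{lem:fixed}. Note that $|U|\geq\delta^{-1}$, and that $8^r\leq M^3$ by~\eqref{eq:M}.

We first separate the large values of $h_c$ from the small ones. Given $v\in U$, list the colours as $c_1,\dots,c_r$ so that $h_{c_1}(v)\geq\dots\geq h_{c_r}(v)$. Let $j\in\{0,\dots,r\}$ be maximal such that $h_{c_i}(v)>\epsilon^{3^{i-1}}$ for all $i\leq j$, and set $J(v)=\{c_1,\dots,c_j\}$. By the pigeonhole principle, there are $J\subseteq[r]$ and $U_1\subseteq U$ with $|U_1|\geq|U|/2^r\geq|U|/M$ such that $J(v)=J$ for all $v\in U_1$. Write $\theta=\epsilon^{3^{|J|}}\geq\delta$. Since $2(1+3+\dots+3^{j-1})=3^j-1$, every $v\in U_1$ satisfies
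\begin{equation}\label{eq:gap}
h_c(v)>\delta\ \text{ for }c\in J,\qquad \prod_{c\in J}h_c(v)^2\geq\frac{\theta}{\epsilon},\qquad h_c(v)\leq\theta\ \text{ for }c\notin J.
\end{equation}

Sample the sets $A_c$ from~\ref{it:coverA} independently for $c\in J$, and let $U_2$ be the set of vertices of $U_1$ which lie in all of them. By~\eqref{eq:gap}, each vertex of $U_1$ belongs to $U_2$ with probability at least $M^{-3r}\theta/\epsilon=M^{18}\theta$. We may therefore fix an outcome with
$$|U_2|\geq M^{17}\theta|U|\geq M^{17}.$$
The set $U_2$ is $c$-poor for every $c\in J$. So Lemma~\ref{lem:dense} gives a colour $c\notin J$ and sets $W,B\subseteq U_2$ with
\begin{equation}\label{eq:WB}
|W|,|B|\geq M^{11}\theta|U|
\end{equation}
such that $|N_c(w)\cap B|\geq\gamma_c|B|$ for all $w\in W$. By~\eqref{eq:gap}, we have $h_c\leq\theta$ on $W\cup B$.

\begin{claim}\label{claim:poor}
If $S\in\cF_c(a)$ for some $a\geq p_c-1$, then $S\cap W$ is $c$-poor.
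\end{claim}

\begin{proof}
We show that $B$ is a witness. The degree condition holds by the choice of $W$. Let $X\subseteq S\cap W$ be a $c$-block. Then $X$ is the last block of a $c$-chain of length $a+1\geq p_c$. If $p_c\geq1$, the last $p_c$ blocks of this chain show that $N_c(X)\in\cF_c(p_c)$. If $p_c=0$, then $N_c(X)\subseteq V\in\cF_c(p_c)$. In both cases, \ref{it:smallF} and~\eqref{eq:WB} give
\[
|N_c(X)\cap B|\leq\theta\sum_{v\in N_c(X)\cap B}h_c(v)^{-1}\leq M^3\theta|U|\leq M^{-8}|B|.\qedhere
\]
\end{proof}

Now let $S_c$ be the random set from~\ref{it:coverF}. By Claim~\ref{claim:poor}, we may apply~\ref{it:smallA} to $S_c\cap W$ in every outcome. Taking expectations, we obtain
$$M^3|U|\geq\EE\sum_{v\in S_c\cap W}h_c(v)^{-2}\geq M^{-3}\sum_{v\in W}h_c(v)^{-1}\geq\frac{|W|}{M^3\theta}\geq M^8|U|,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:many}]
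If $t_1=\dots=t_r=t$, then $M=r^{rt}$, so Theorem~\ref{thm:explicit} implies Theorem~\ref{thm:many}. For $r=2$ the bound it gives is $18\cdot 4^{216t}(n/t)^2\leq 2^{440t}n^2$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:dense}}\label{sec:dense}

We use dependent random choice (see~\cite{FS}) to pass to a subset with few blocks in the colours of $J$, and then run the neighbourhood-chasing argument of Erd\H{o}s and Szekeres~\cite{ES} inside it. These two tools were also combined, with similar density thresholds, in~\cite[Section~3.1]{GJJ}.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Write $u=|U|$. For each $c\in J$, take a witness $B_c$ for $U$ being $c$-poor, and choose $t_c$ vertices of $B_c$ uniformly at random, all choices being independent. Let $U'$ be the set of those $v\in U$ such that, for every $c\in J$, all the vertices chosen for colour $c$ lie in $N_c(v)$. Let $Y_c$ be the number of $c$-blocks in $U'$. By the two properties of a witness,
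$$\EE|U'|\geq u\prod_{c\in J}\gamma_c^{t_c}\geq\frac uM\qquad\text{and}\qquad\EE Y_c\leq\left(\frac{u}{M^8}\right)^{t_c}\quad\text{for }c\in J.$$
Hence there is an outcome with
$$\frac{2M}{u}|U'|\geq 1+\frac1r\sum_{c\in J}Y_c\left(\frac{M^8}{u}\right)^{t_c},$$
since the left-hand side has expectation at least $2$ and the right-hand side has expectation at most $2$. Fix such an outcome. As $|U'|\leq u$ and $2rM\leq M^2$, it satisfies
\begin{equation}\label{eq:few}
|U'|\geq\frac{u}{2M}\qquad\text{and}\qquad Y_c\leq 2rM\left(\frac{u}{M^8}\right)^{t_c}\leq\left(\frac{u}{M^6}\right)^{t_c}\quad\text{for }c\in J.
\end{equation}

We now run a process which maintains a clique $X_c\subseteq U'$ of colour $c$ for each $c\in J$, and a set $Z\subseteq U'$ contained in $N_c(X_c)$ for each $c\in J$. Initially $Z=U'$ and all the $X_c$ are empty. Each step will add one vertex to some $X_c$ and retain at least a $(1-1/\tau)\gamma_c$ fraction of $Z$. We take a step only if $|X_c|<t_c$ for all $c\in J$. So at the start of any step,
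$$|Z|\geq\left(1-\frac1\tau\right)^{\tau}\frac{|U'|}{M}\geq\frac{u}{8M^2}\geq\tau,$$
where we used $u\geq M^5$ and~\eqref{eq:M}.

To perform a step, let $I$ consist of the first $\lfloor|Z|/\tau\rfloor$ vertices of $Z$, and let $B=Z\setminus I$. For each $x\in I$, the sets $N_1(x)\cap B,\dots,N_r(x)\cap B$ partition $B$. As $\gamma_1+\dots+\gamma_r=1$, some colour $c$ satisfies $|N_c(x)\cap B|\geq\gamma_c|B|$. Let $W\subseteq I$ be a set of at least $|I|/r$ vertices for which the same colour $c$ works. Then
$$|B|\geq|W|\geq\frac{|Z|}{2r\tau}\geq\frac{u}{8M^4}>\frac{u}{M^6}.$$
If $c\notin J$, then $c$, $W$ and $B$ are as required, and we stop.

Suppose that $c\in J$. For a set $X$, let $y_c(X)$ be the number of $c$-blocks in $U'$ having $X$ as an initial segment. All vertices of $W$ come after $X_c$, so $\sum_{x\in W}y_c(X_c\cup\{x\})\leq y_c(X_c)$. Choose $x\in W$ with
\begin{equation}\label{eq:step}
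y_c(X_c)\geq|W|\cdot y_c(X_c\cup\{x\}).
\end{equation}
Add $x$ to $X_c$ and replace $Z$ by $N_c(x)\cap B$. This completes the step, and all the stated properties are maintained.

If the process never stops with a colour outside $J$, then some $X_c$ with $c\in J$ eventually has $t_c$ vertices. At that point it is a $c$-block in $U'$, so $y_c(X_c)=1$. Applying~\eqref{eq:step} to the $t_c$ steps in which $X_c$ grew, we get $Y_c=y_c(\emptyset)>(u/M^6)^{t_c}$, contrary to~\eqref{eq:few}.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:fixed}}\label{sec:fixed}

We need a standard consequence of Brouwer's fixed point theorem, due to Hartman and Stampacchia~\cite{HS}. We include its short proof.

\begin{lemma}\label{lem:HS}
Let $\Omega\subseteq\mathbb{R}^d$ be non-empty, compact and convex, and let $F\colon\Omega\to\mathbb{R}^d$ be continuous. Then there is some $x\in\Omega$ such that $\langle F(x),y-x\rangle\leq 0$ for all $y\in\Omega$.
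\end{lemma}

\begin{proof}
Let $\pi\colon\mathbb{R}^d\to\Omega$ be the nearest point projection. It is continuous, and it satisfies $\langle b-\pi(b),y-\pi(b)\rangle\leq0$ for all $b\in\mathbb{R}^d$ and $y\in\Omega$. By Brouwer's theorem, the continuous map $x\mapsto\pi(x+F(x))$ from $\Omega$ to itself has a fixed point $x$. Now take $b=x+F(x)$.
\end{proof}

We apply this to a game in which each element of $V$ chooses a position in a box, while each grid point of the box chooses random sets and tries to cover the elements near it. The positions are balanced as in the Poincar\'e--Miranda theorem. The grid points weight each element by roughly the reciprocal of the probability that it is covered, a weighting familiar from the theory of graph entropy~\cite{CKLMS}.

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Let $Q=\prod_{c=1}^r[0,m_c]\subseteq\mathbb{R}^r$. For $p\in\Gamma$ and $z\in Q$, put
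$$w_p(z)=\prod_{c=1}^r\max\{0,1-|z_c-p_c|\}.$$
These functions are continuous, and $\sum_{p\in\Gamma}w_p(z)=1$ for all $z\in Q$. A \emph{configuration} consists of
\begin{itemize}
\item a point $z(v)\in Q$ for each $v\in V$, and
\item probability distributions $\mu_{p,c}$ on $\cF_c(p_c)$ and $\nu_{p,c}$ on $\cA_c$, for each $p\in\Gamma$ and $c\in[r]$.
\end{itemize}
We regard a configuration as a real vector with coordinates $z_c(v)$, $\mu_{p,c}(S)$ and $\nu_{p,c}(A)$. The set $\Omega$ of all configurations is a finite product of intervals and simplices, so it is non-empty, compact and convex.

For a distribution $\mu$ on subsets of $V$, let $\mu[v]$ be the probability that a set drawn from $\mu$ contains $v$. Given a configuration, define
$$f_c(v)=\sum_{p\in\Gamma}w_p(z(v))\,\mu_{p,c}[v],\qquad g_c(v)=\sum_{p\in\Gamma}w_p(z(v))\,\nu_{p,c}[v],$$
and let
$$h_c(v)=\max\bigl\{\delta,\sqrt{g_c(v)}\bigr\}\in[\delta,1].$$
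Let $F$ be the map on $\Omega$ whose components in the coordinates $z_c(v)$, $\mu_{p,c}(S)$ and $\nu_{p,c}(A)$ are, respectively,
$$f_c(v)-h_c(v),\qquad\sum_{v\in S}\frac{w_p(z(v))}{h_c(v)}\qquad\text{and}\qquad\sum_{v\in A}\frac{w_p(z(v))}{h_c(v)^2}.$$
Since $h_c(v)\geq\delta$, this map is continuous. For the rest of the proof, fix a configuration $x$ given by Lemma~\ref{lem:HS}.

\begin{claim}\label{claim:balance}
We have $f_c(v)=h_c(v)$ for all $v\in V$ and $c\in[r]$.
\end{claim}

\begin{proof}
We apply $\langle F(x),y-x\rangle\leq0$ to configurations $y$ which differ from $x$ only in the coordinate $z_c(v)$. If $f_c(v)>h_c(v)$, it follows that this coordinate cannot be increased, so $z_c(v)=m_c$. Then only points with $p_c=m_c$ contribute to $f_c(v)$, and $\cF_c(m_c)=\{\emptyset\}$ gives $f_c(v)=0$, a contradiction. Similarly, if $f_c(v)<h_c(v)$, then $z_c(v)=0$. In this case $\cF_c(0)=\{V\}$ gives $f_c(v)=1$, again a contradiction.
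\end{proof}

Next, let $y$ be obtained from $x$ by replacing one distribution $\mu_{p,c}$ or $\nu_{p,c}$ by a point mass. The inequality $\langle F(x),y-x\rangle\leq0$ then says that, for all $S\in\cF_c(p_c)$ and $A\in\cA_c$,
\begin{align}
\sum_{v\in S}\frac{w_p(z(v))}{h_c(v)}&\leq\sum_{v\in V}\frac{w_p(z(v))\,\mu_{p,c}[v]}{h_c(v)}=:\alpha_{p,c},\label{eq:alpha}\\
\sum_{v\in A}\frac{w_p(z(v))}{h_c(v)^2}&\leq\sum_{v\in V}\frac{w_p(z(v))\,\nu_{p,c}[v]}{h_c(v)^2}=:\beta_{p,c}.\label{eq:beta}
\end{align}
By Claim~\ref{claim:balance} and the definition of $h_c$, for each $c$ we have
\begin{equation}\label{eq:total}
\sum_{p\in\Gamma}\alpha_{p,c}=\sum_{v\in V}\frac{f_c(v)}{h_c(v)}=|V|\qquad\text{and}\qquad\sum_{p\in\Gamma}\beta_{p,c}=\sum_{v\in V}\frac{g_c(v)}{h_c(v)^2}\leq|V|.
\end{equation}

By rounding the positions, partition $V$ into sets $V_p$, $p\in\Gamma$, such that $\|z(v)-p\|_\infty\leq1/2$ for all $v\in V_p$. There is some $p\in\Gamma$ with
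$$|V_p|\geq\frac{|V|}{2|\Gamma|}+\frac1{4r}\sum_{c=1}^r(\alpha_{p,c}+\beta_{p,c}),$$
because the left-hand sides sum to $|V|$ and, by~\eqref{eq:total}, the right-hand sides sum to at most $|V|$. We claim that this $p$, the set $U=V_p$ and the restrictions of the functions $h_c$ to $U$ are as required.

The bound on $|U|$ is immediate. Every $v\in U$ has $w_p(z(v))\geq2^{-r}$, and $\alpha_{p,c},\beta_{p,c}\leq4r|U|$ for all $c$. Since $4r\cdot2^r\leq8^r$, properties~\ref{it:smallF} and~\ref{it:smallA} follow from~\eqref{eq:alpha} and~\eqref{eq:beta}.

Finally, let $\Gamma'=\{q\in\Gamma:\|q-p\|_\infty\leq1\}$. Then $|\Gamma'|\leq3^r$, and $w_q(z(v))=0$ whenever $v\in U$ and $q\notin\Gamma'$. Given $c$, choose $q\in\Gamma'$ uniformly at random, and then draw $S_c$ from $\mu_{q,c}$ and $A_c$ from $\nu_{q,c}$. We have $S_c\in\cF_c(q_c)$ with $q_c\geq p_c-1$, and for every $v\in U$,
$$\PP(v\in S_c)\geq3^{-r}\sum_{q\in\Gamma'}\mu_{q,c}[v]\geq3^{-r}f_c(v)=3^{-r}h_c(v).$$
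This proves~\ref{it:coverF}. In the same way, $\PP(v\in A_c)\geq3^{-r}g_c(v)$. As $g_c(v)=h_c(v)^2$ whenever $h_c(v)>\delta$, this proves~\ref{it:coverA}.
\end{proof}

\section{Comparison with Ramsey numbers of cliques}\label{sec:cliques}

To deduce Theorem~\ref{thm:general}, we must bound $M$ by a power of the corresponding Ramsey number. The usual random colouring is enough for this.

\begin{lemma}\label{lem:random}
For all integers $s\geq t\geq1$, we have $R(K_{s+1},K_{t+1})>(2s/t)^{t/4}$.
\end{lemma}

\begin{proof}
Let $x=\sqrt{2s/t}$ and $N=\lfloor x^{t/2}\rfloor$. Colour each edge of $K_N$ independently, blue with probability $1/x$ and red otherwise. The expected number of blue copies of $K_{t+1}$ is at most $(Nx^{-t/2})^{t+1}/(t+1)!\leq1/2$. Since $x^2<e^x$, we have $N<e^{tx/4}=e^{s/(2x)}$. So the expected number of red copies of $K_{s+1}$ is at most $(Ne^{-s/(2x)})^{s+1}/(s+1)!<1/2$. Some colouring therefore has neither, and $R(K_{s+1},K_{t+1})\geq N+1>x^{t/2}$.
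\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $t_1\geq\dots\geq t_r$. Write $s=t_1$ and $t=t_2$, and let $\tau$ and $M$ be as in Section~\ref{sec:upper}. We have $(\tau/s)^s\leq e^{\tau-s}\leq e^{(r-1)t}$. The function $x\mapsto(e\tau/x)^x$ is increasing on $(0,\tau]$, so $(\tau/t_c)^{t_c}\leq(e\tau/t)^t\leq(ers/t)^t$ for $c\geq2$. As $2s/t\geq2$, it follows that
$$M\leq(e^2rs/t)^{(r-1)t}\leq(2s/t)^{C't}$$
for some $C'=C'(r)$. Since $R\geq R(K_{s+1},K_{t+1})$, Lemma~\ref{lem:random} gives $M\leq R^{4C'}$. The upper bound now follows from Theorem~\ref{thm:explicit} and the fact that $R\geq2$.

For the lower bound we use a standard product colouring, as was done in~\cite{GJS} for a path power versus a clique. Let $k_c=\lfloor(n_c-1)/t_c\rfloor$, and note that $k_c\geq n_c/(2t_c)$. Take consecutive intervals of $R-1$ vertices each, indexed by the elements of $[k_1]\times\dots\times[k_r]$ in lexicographic order. An edge between two intervals gets colour $c$ if their indices first differ in coordinate $c$. Colour the edges inside each interval so that, for every $c$, there is no $K_{t_c+1}$ of colour $c$.

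Consider the $t_c$-th power of a monotone path in colour $c$. Any $t_c+1$ of its consecutive vertices form a clique, so it has at most $t_c$ vertices in each interval. Whenever it moves to a new interval, the $c$-th coordinate of the index increases. Hence it has at most $k_ct_c<n_c$ vertices, and
\[
R_<(P_{n_1}^{t_1},\dots,P_{n_r}^{t_r})>(R-1)\prod_{c=1}^rk_c\geq\frac{R}{2^{r+1}}\prod_{c=1}^r\frac{n_c}{t_c}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

For a fixed number of colours, our bounds have the correct dependence on the lengths of the paths and, up to the constant in the exponent, on their powers. They do not determine the dependence on $r$. The constants $C(r)$ we obtain grow exponentially, because of the thresholds $\epsilon,\epsilon^3,\epsilon^9,\dots$ in the proof of Theorem~\ref{thm:explicit}.

\begin{problem}
Is there an absolute constant $C$ such that $R^r_<(P_n^t)\leq R^r_<(K_{t+1})^C\,n^r$ for all $r$, $t$ and $n$?
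\end{problem}

Following an observation of Fox, He and Wigderson~\cite{FHW}, it was noted in~\cite{GJJ} that bounds for ordered path powers transfer to tournaments. One orders the vertices of an $r$-edge-coloured tournament arbitrarily and records, for each edge, both its colour and whether it points forwards. Applying Theorem~\ref{thm:many} to the resulting $2r$-colouring shows that every $r$-edge-coloured tournament on at least $2^{C(2r)t}n^{2r}$ vertices contains a monochromatic $t$-th power of a directed path on $n$ vertices. The exponent of $n$ cannot be less than $r$.

\begin{problem}
For fixed $r$ and $t$, are $O(n^r)$ vertices enough to force a monochromatic $t$-th power of a directed $n$-vertex path in every $r$-edge-coloured tournament?
\end{problem}

\noindent The answer is positive when $t=1$~\cite{Chvatal,GL} and when $r=1$~\cite{Draganic}.

\end{document}
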